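\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\oX}{\overline{X}_n}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1:}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}
\newcommand{\ex}[1]{\medskip\noindent\textbf{Example #1.}}

\title{\textbf{Asymptotic Theory for Clustered Samples\\ without Independence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop the large-sample theory of cluster-robust inference when the clusters are dependent and nothing is known about which of them interact. Dependence is summarized by one number $\gamma<1$, a bound on the largest eigenvalue of the matrix of maximal partial correlations between clusters. The central limit theorem fails in this setting, and we determine what replaces it. Under Lindeberg's condition, the possible limit laws of the standardized mean are \emph{exactly} the mean-zero densities $e^{-U}$ with $(1-\gamma)I\leq\nabla^2U\leq(1+\gamma)I$. The classical theorem is the case $\gamma=0$. For every pattern of dependence a Gaussian model is least favorable. As a result, dividing conventional clustered standard errors by $\sqrt{1-\gamma}$ gives valid confidence intervals and Wald tests for least squares, 2SLS, pseudo-MLE and GMM, with heterogeneous and unbounded cluster sizes and unknown convergence rates. The correction cannot be improved.
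\end{abstract}

\section{Introduction}

Cluster-robust inference allows any dependence inside a cluster and none between clusters. The second half of this assumption is seldom literally true. States trade, firms compete, and villages share markets, usually through links that the researcher does not observe. Hansen and Lee (2019), who provide a general distribution theory for clustered samples, identify independence across clusters as a substantive restriction and leave open a theory which relaxes it.

This paper supplies such a theory. We use no distance, ordering, network, stationarity or parametric model. For each pair of clusters we take their maximal correlation given all the other clusters, and we assume that the resulting matrix has largest eigenvalue at most $\gamma<1$. Independence is the case $\gamma=0$. A common factor strong enough to destroy consistency corresponds to $\gamma\rightarrow1$. We retain the moment and cluster size conditions that Hansen and Lee use for sample means.

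For every $\gamma>0$ the sample mean can have a non-normal limit, so the problem cannot be solved by a variance calculation. Our main result identifies all of the limits. They are the mean-zero distributions whose negative log-density has curvature between $1-\gamma$ and $1+\gamma$, and every such distribution occurs. The observations may be discrete, skewed or multimodal, with little more than two moments. Their average is nevertheless asymptotically log-concave, just as an independent average is asymptotically normal.

This characterization leads to sharp inference. The worst-case asymptotic rejection probability of the conventional Wald test with $q$ restrictions and critical value $c$ is exactly $P(\chi_q^2>(1-\gamma)c)$. Dividing standard errors by $\sqrt{1-\gamma}$ therefore restores validity with the usual critical values, even though the statistics need not be asymptotically normal. In a minimax sense no valid interval is shorter, even when the clusters happen to be independent. More generally, for each matrix of maximal partial correlations, the Gaussian model with those partial correlations is least favorable.

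The main technical difficulty is that the usual tools for limit theorems compare a sum with a known target, and here there is no single target. We instead show that every limit law, after any smooth log-concave reweighting, satisfies both a Brascamp--Lieb inequality and a Cram\'er--Rao inequality. Both come from one weighted Bochner-type expansion for the operators that resample one cluster at a time. The reweighted sample need not be weakly dependent, but the extra dependence enters the expansion with a favorable sign. Concentrating the weight near a point turns the two inequalities into the two curvature bounds.

Clustered standard errors are due to Liang and Zeger (1986) and Arellano (1987). Theory for many independent clusters is given by C. Hansen (2007), Djogbenou, MacKinnon and Nielsen (2019), and Hansen and Lee (2019). Ding, Lei, Zhang and Zhou (2026) show that the restrictions on dependence can be moved from the errors to the regressor. When a distance or network is observed, wider dependence can be handled as in Conley (1999), Bester, Conley and C. Hansen (2011), Kojevnikov, Marmer and Song (2021), M\"uller and Watson (2022), and Leung (2023).

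Less is available when the structure is unknown. Song (2016) and Leung (2022) construct randomized tests which need no numerical bound on the dependence, at the cost of a slower rate. S\"avje, Aronow and Hudgens (2021) inflate variance estimators under unknown interference and, lacking normality, turn to Chebyshev's inequality. Our intervals have the full-sample rate and normal critical values.

For finitely-valued variables our dependence matrix is the pairwise spectral influence matrix of Leake and Oveis Gharan (2025), who use it to study Markov chain mixing. The eigenvalue bound is weaker than the condition of Dobrushin (1970). Under Dobrushin's condition, central limit theorems are known on lattices (K\"unsch, 1982) and, without spatial structure, for ferromagnetic Ising and related binary models (Fang, Xie and Zhao, 2025). Non-normal limits are known in particular models, such as critical mean-field models (Ellis and Newman, 1978). We know of no earlier description of the set of limit laws under a general condition of this kind.

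Two of our tools are borrowed. The variance bound in Lemma \ref{L:es} is the Bochner method for spectral gaps; see Bakry and \'Emery (1985), Boudou, Caputo, Dai Pra and Posta (2006), Kassabov (2011), and Leake and Li (2026). Our weighted version is modeled on the standard $L^2$ proof of the inequality of Brascamp and Lieb (1976). The passage from log-concavity to coverage, Lemma \ref{L:gci}, is a form of the centered Gaussian correlation inequality of Nakamura and Tsuji (2025), which extends Szarek and Werner (1999) and Royen (2014). We include proofs of both lemmas.

Section 2 defines the dependence condition and Section 3 illustrates it. Sections 4--6 contain the core theory: the weak law, the limit laws, and the Gaussian bounds. Section 7 treats variance estimation and inference for means, and Section 8 treats econometric estimators. The Appendix contains the proofs.

\section{Cluster Sampling}

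There are $n$ observations $X_i\in\R^p$, divided into $G$ known clusters of nonrandom sizes $n_1,\ldots,n_G$. We also write them as $X_{gj}$, $j=1,\ldots,n_g$. The observations in cluster $g$ are functions of a random element $Z_g$. One may take $Z_g$ to be the data of the cluster, or include latent variables in it. All distributions may change with $n$, and dependence within a cluster is unrestricted.

Let $Z_{-g}$ collect all clusters except $g$, and $Z_{-gh}$ all except $g$ and $h$. For $g\neq h$ the \emph{maximal partial correlation} is
\[
\rho_{gh}=\sup E(ab),
\]
where the supremum is over $a=a(Z_g,Z_{-gh})$ and $b=b(Z_h,Z_{-gh})$ with $E(a|Z_{-gh})=E(b|Z_{-gh})=0$, $Ea^2\leq1$ and $Eb^2\leq1$. It measures the direct link between two clusters when the others are held fixed. For jointly normal scalars it is the absolute partial correlation. Set $\rho_{gg}=0$ and let $R_n=(\rho_{gh})$, a symmetric $G\times G$ matrix.

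\begin{assumption}\label{A:dep}
For a fixed $\gamma\in[0,1)$ and every $n$,
\begin{enumerate}
\item[(a)] $\lambda_{\max}(R_n)\leq\gamma$;
\item[(b)] any random variable which, for every $g$, almost surely equals a function of $Z_{-g}$ is almost surely constant.
\end{enumerate}
\end{assumption}

Part (a) holds if $\sum_h\rho_{gh}\leq\gamma$ for each $g$. A cluster may thus have a few substantial links or very many weak ones. Part (b) excludes degenerate cases such as $Z_1=\cdots=Z_G$, in which conditioning removes all randomness. It holds whenever $(Z_1,\ldots,Z_G)$ has a positive density with respect to a product measure. Independent clusters satisfy Assumption \ref{A:dep} with $\gamma=0$.

The assumption has content. It fails if two clusters share a variable which cannot be recovered from the others, since then $\rho_{gh}=1$. It is also not a substitute for multiway clustering when there are strong common time effects.

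Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, $\|f\|_2=(E\|f\|^2)^{1/2}$, and $A\leq B$ means that $B-A$ is positive semi-definite. The letter $N$ denotes a standard normal vector and $C$ a constant whose value may change. Dimensions of observations and parameters are fixed. The cluster sums are $\wX_g=\sum_jX_{gj}$ and the sample mean is $\oX=n^{-1}\sum_g\wX_g$.

\section{Degree of Dependence}

The coefficients $\rho_{gh}$ can be bounded from the conditional distributions of single clusters. The following result uses a standard contraction argument. For finitely-valued variables, its eigenvalue bound in case (b) appears in Leake and Oveis Gharan (2025).

\begin{proposition}\label{P:check}
Set $c_{gg}=0$ and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The $Z_g$ are random vectors with joint density $e^{-H}$, where $H$ is continuously differentiable, $H-a_g\|z_g\|^2/2$ is convex in $z_g$ for some $a_g>0$, and $\partial H/\partial z_g$ is Lipschitz in $z_h$ with constant $a_gc_{gh}$ for $h\neq g$.
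\item[(b)] The $Z_g$ have a positive joint density with respect to a product measure, and changing $z_h$ alone changes each conditional probability for $Z_g$ given $Z_{-g}=z_{-g}$ by at most $c_{gh}$.
\end{enumerate}
Then $\rho_{gh}^2\leq c_{gh}c_{hg}$, and $\lambda_{\max}(R_n)$ is at most the spectral radius of $(c_{gh})$.
\end{proposition}

\ex{1} Cluster effects follow a conditional autoregression on an unobserved network: $u\sim N(0,(I-\lambda\Pi)^{-1})$, where $|\lambda|<1$ and $\Pi$ is symmetric with nonnegative entries, zero diagonal and largest eigenvalue one. Let $Z_g=(u_g,e_g)$, where the $e_g$ are independent of $u$ and of each other. The $e_g$ can be integrated out of the definition of $\rho_{gh}$, so Assumption \ref{A:dep} holds with $\gamma=|\lambda|$. The observations may be any functions of $Z_g$, including binary or censored outcomes.

\ex{2} Clusters make interdependent choices $Z_g\in\{-1,1\}$, with probabilities proportional to $\exp(\sum_g\alpha_gz_g+\sum_{g<h}J_{gh}z_gz_h)$. The symmetric interactions $J_{gh}$ may have either sign. Proposition \ref{P:check}(b) gives $\rho_{gh}\leq\tanh|J_{gh}|$.

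\ex{3} There is a weak common factor. Let $n_g=1$ and
\[
Z_g=X_g=\mu+e_g+\tau F/\sqrt n,
\]
with $F,e_1,\ldots,e_n$ independent $N(0,I_p)$. Assumption \ref{A:dep} holds with $\gamma=\tau^2/(1+\tau^2)$, and $\sqrt n(\oX-\mu)\sim N(0,I_p/(1-\gamma))$. If $\tau=\sqrt n$, then $\lambda_{\max}(R_n)$ is below one but converges to one, and $\oX$ is inconsistent. So the requirement $\gamma<1$ cannot be dropped.

\ex{4} Let $n_g=1$, let $e_g$ be independent $N(0,I_p)$ with average $\overline e$, and let $T$ be any mean-zero vector independent of them. Set
\[
Z_g=X_g=e_g-\overline e+T/\sqrt n .
\]
Then $\sqrt n\,\oX=T$ for every $n$. If $p=1$ and $\var(T)=1$, the clusters are exactly uncorrelated, yet the clustered t-ratio converges to $T$. The nominal 5\% test can then reject with probability near Chebyshev's bound of 26\%, and the critical value needed for all such $T$ is $4.47$.

\medskip
Example 4 shows that restrictions on covariances cannot justify normal critical values. We will see which distributions of $T$ are compatible with Assumption \ref{A:dep}.

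\section{Weak Law of Large Numbers}

\begin{theorem}\label{T:wlln}
(WLLN) If Assumption \ref{A:dep} holds, $\max_gn_g/n\rightarrow0$, and the $\|X_i\|$ are uniformly integrable, then $E\|\oX-E\oX\|\rightarrow0$.
\end{theorem}

The conditions on moments and cluster sizes are those of the independent case. Under the usual Lipschitz condition on a compact parameter space, a uniform law follows from Theorem \ref{T:wlln} and Andrews (1992, Theorem 3), which does not require independence. The standard consistency arguments for extremum estimators therefore carry over.

\section{Limit Theory}

The conventional cluster-robust estimator targets
\[
\Omega_n=\frac1n\sum_{g=1}^G\var(\wX_g),
\]
which omits the covariances between clusters. Define the standardized sums
\[
Y_g=(n\Omega_n)^{-1/2}(\wX_g-E\wX_g),\qquad
T_n=\sum_{g=1}^GY_g=\Omega_n^{-1/2}\sqrt n(\oX-E\oX).
\]

\begin{assumption}\label{A:lind}
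$\Omega_n$ is finite and positive definite, and $\sum_gE\|Y_g\|^21(\|Y_g\|>\varepsilon)\rightarrow0$ for every $\varepsilon>0$.
\end{assumption}

This is Lindeberg's condition. It involves only the marginal distributions of the clusters, and it lets the components of $\oX$ converge at different and unknown rates. It follows from the conditions of Hansen and Lee (2019, Theorem 2). These require that, for some $2\leq r<\infty$,
\begin{equation}\label{sizes}
\frac{(\sum_gn_g^r)^{2/r}}{n}\leq C,\qquad\max_g\frac{n_g^2}{n}\rightarrow0,
\end{equation}
that $\|X_i\|^r$ is uniformly integrable, and that $\lambda_{\min}(\Omega_n)\geq\lambda>0$. Indeed, with $A_g=\|\wX_g-E\wX_g\|/n_g$, the Lindeberg sum is at most
\[
\varepsilon^{2-r}(n\lambda)^{-r/2}\sum_gn_g^r\,EA_g^r1\big(A_g>\varepsilon\sqrt{n\lambda}/n_g\big),
\]
which tends to zero because the $A_g^r$ are uniformly integrable.

The limit laws are simplest when the mean is scaled by the part of each cluster's variance that the other clusters cannot predict. Let
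\[
D_g=E\var(Y_g|Z_{-g}),\qquad\overline D_n=\sum_{g=1}^GD_g.
\]
Lemma \ref{L:es} shows that $(1-\gamma)I_p\leq\overline D_n\leq I_p$.

For positive definite $A\leq B$, let $\cC(A,B)$ be the set of mean-zero distributions on $\R^p$ with a positive density $e^{-U}$ such that $A\leq\nabla^2U\leq B$. By this we mean that $U(t)-t'At/2$ and $t'Bt/2-U(t)$ are convex. A \emph{limit law} is a limit in distribution along a subsequence.

\begin{theorem}\label{T:main}
(Limit laws) Under Assumptions \ref{A:dep} and \ref{A:lind}, the sequence $\overline D_n^{-1/2}T_n$ is tight and all of its limit laws belong to
\[
\cC\big((1-\gamma)I_p,\,(1+\gamma)I_p\big).
\]
Conversely, every distribution in this set is the limit of $\overline D_n^{-1/2}T_n$ for some array satisfying Assumptions \ref{A:dep} and \ref{A:lind} with the same $\gamma$.
\end{theorem}

When $\gamma=0$ the set consists of $N(0,I_p)$ alone, and we recover the Lindeberg theorem and the clustered CLT of Hansen and Lee. When $\gamma>0$ the set is infinite-dimensional and includes asymmetric distributions. All of its members are unimodal with Gaussian-type tails. Prékopa (1973) showed that a linear function of a log-concave vector is log-concave. Theorem \ref{T:main} reaches the same conclusion in the limit with no shape restriction on the data.

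The theorem can be refined when some clusters are more exposed than others. Call $\gamma_1,\ldots,\gamma_G$ an \emph{envelope} if
\[
R_n\leq\operatorname{diag}(\gamma_1,\ldots,\gamma_G)\quad\text{and}\quad0\leq\gamma_g\leq\overline\gamma<1,
\]
where $\overline\gamma$ does not depend on $n$. The constant choice $\gamma_g=\gamma$ is always an envelope. So are any bounds $\gamma_g\geq\sum_h\rho_{gh}$ which stay away from one. Define
\[
\Sigma_n^+=\sum_{g=1}^G\frac{D_g}{1-\gamma_g},\qquad\Sigma_n^-=\sum_{g=1}^G\frac{D_g}{1+\gamma_g}.
\]
Their eigenvalues are bounded away from zero and infinity.

\begin{theorem}\label{T:env}
Let Assumptions \ref{A:dep} and \ref{A:lind} hold and take any envelope. If $T_n\xrightarrow{d}\pi$ and $\Sigma_n^\pm\rightarrow\Sigma_\pm$ along a subsequence, then $\pi\in\cC(\Sigma_+^{-1},\Sigma_-^{-1})$.
\end{theorem}

The ordinary CLT survives in two useful cases.

\begin{theorem}\label{T:clt}
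(CLT) Let Assumptions \ref{A:dep} and \ref{A:lind} hold. Suppose that either
\begin{enumerate}
\item[(a)] $\lambda_{\max}(R_n)\rightarrow0$; or
\item[(b)] each row of $R_n$ has at most $C$ nonzero entries, and $\sum_gE\|E(Y_g|Z_{-g})\|^2\rightarrow0$.
\end{enumerate}
Then $T_n\xrightarrow{d}N(0,I_p)$.
\end{theorem}

No rate is required in (a). Case (b) describes large regions which interact with a few neighbors along their borders, so that only a vanishing share of the variance of their totals can be predicted from outside. The argument is related to the conditional centering method of Comets and Jan\v zura (1998).

\section{Gaussian Bounds}

The limit law is unknown, so inference must guard against all of them. For symmetric regions the worst one is normal. Let $\mathcal K$ be the class of closed convex sets $K\subset\R^p$ with $K=-K$.

\begin{theorem}\label{T:comp}
Under Assumptions \ref{A:dep} and \ref{A:lind}, for any envelope,
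\[
\liminf_{n\rightarrow\infty}\ \inf_{K\in\mathcal K}\Big\{P(T_n\in K)-P\big((\Sigma_n^+)^{1/2}N\in K\big)\Big\}\geq0.
\]
\end{theorem}

The class $\mathcal K$ contains the acceptance regions of two-sided t-tests, Wald tests and maximum-t tests. Optimizing over the envelope gives a bound which is attained for every pattern of dependence.

\begin{corollary}\label{C:lf}
(Least favorable distribution) Let Assumptions \ref{A:dep} and \ref{A:lind} hold with $p=1$. Set $\sigma_g=(E\var(\wX_g|Z_{-g}))^{1/2}$, $\sigma=(\sigma_1,\ldots,\sigma_G)'$, and $v_n^2=\sigma'(I-R_n)^{-1}\sigma$. Then for all $c>0$
\[
\limsup_{n\rightarrow\infty}P\Big(\Big|\sum_{g=1}^G(\wX_g-E\wX_g)\Big|>cv_n\Big)\leq P(|N|>c).
\]
\end{corollary}

Take $(Z_1,\ldots,Z_G)'\sim N(0,(I-R_n)^{-1})$ and $\wX_g=\sigma_gZ_g$. This model has the same $R_n$ and the same $\sigma$, and its sum is exactly $N(0,v_n^2)$. Thus nonlinear and higher-order dependence can change the shape of the limit, but cannot produce larger two-sided tails than the Gaussian conditional autoregression.

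\section{Cluster-Robust Variance Estimation and Inference}

Suppose now that $EX_i=\mu$ for all $i$. Given an envelope, the conventional and the corrected variance estimators are
\[
\widehat\Omega_n=\frac1n\sum_{g=1}^G(\wX_g-n_g\oX)(\wX_g-n_g\oX)',\qquad
\widehat\Omega_n^*=\frac1n\sum_{g=1}^G\frac{(\wX_g-n_g\oX)(\wX_g-n_g\oX)'}{1-\gamma_g}.
\]
With the constant envelope, $\widehat\Omega_n^*=\widehat\Omega_n/(1-\gamma)$.

\begin{theorem}\label{T:wald}
Let Assumptions \ref{A:dep} and \ref{A:lind} hold, with $EX_i=\mu$ and $\max_gn_g/n\rightarrow0$. Then $\Omega_n^{-1/2}\widehat\Omega_n\Omega_n^{-1/2}\xrightarrow{p}I_p$. Moreover, for any envelope, any $p\times q$ matrices $M_n$ of rank $q$, and any $c>0$,
\begin{equation}\label{wald}
\limsup_{n\rightarrow\infty}P\Big(n(\oX-\mu)'M_n\big(M_n'\widehat\Omega_n^*M_n\big)^{-1}M_n'(\oX-\mu)>c\Big)\leq P(\chi_q^2>c).
\end{equation}
\end{theorem}

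Since the theorem applies to arbitrary arrays, the size control is uniform over any class on which its assumptions hold uniformly. Under the conditions of Theorem \ref{T:clt}, the conventional test is asymptotically exact.

With the constant envelope, Example 3 attains equality in \eqref{wald}. The worst-case asymptotic size of the conventional Wald test is therefore exactly $P(\chi_q^2>(1-\gamma)c)$. For the two-sided 5\% t-test the values are as follows.

\begin{center}
\begin{tabular}{lccccc}
\toprule
$\gamma$ & 0 & 0.10 & 0.25 & 0.50 & 0.75\\
\midrule
Worst-case size using 1.96 & 5.0\% & 6.3\% & 9.0\% & 16.6\% & 32.7\%\\
Smallest valid critical value & 1.96 & 2.07 & 2.26 & 2.77 & 3.92\\
\bottomrule
\end{tabular}
\end{center}

The number $\gamma$ is a sensitivity parameter. A conventional t-ratio $t$ remains significant at 5\% for all $\gamma<1-(1.96/t)^2$, a quantity that can be computed from any published table.

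One might hope that another procedure could detect independence and avoid the correction. The next result rules this out. Let $P_{\mu,\tau}$ be the distribution in Example 3 with $p=1$, and let $z$ satisfy $P(|N|>z)=\alpha$.

\begin{theorem}\label{T:opt}
Let $\tau^2=\gamma/(1-\gamma)$. If a confidence set $\widehat C$ satisfies $P_{\mu,\tau}(\mu\in\widehat C)\geq1-\alpha$ for all $\mu$, then its length $|\widehat C|$ under independent sampling satisfies
\[
\sup_\mu E_{\mu,0}|\widehat C|\geq\frac{2z}{\sqrt{n(1-\gamma)}}.
\]
\end{theorem}

The corrected interval $\oX\pm z(\widehat\Omega_n/(n(1-\gamma)))^{1/2}$ attains this bound asymptotically.

Theorem \ref{T:comp} does not cover one-sided tests, but they need only a small further adjustment. By Theorems \ref{T:env} and \ref{T:wald}, each limit law of the t-ratio based on $\widehat\Omega_n/(1-\gamma)$ has mean zero and $U''\geq1$. Such a law is that of $h(N)$ for an increasing 1-Lipschitz $h$ (Caffarelli, 2000). Hence $h(x)=E(h(x)-h(N))\leq E\max(x-N,0)$. At $x=1.645$ this shows that $1.67$ is a valid one-sided 5\% critical value.

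\section{Least Squares, 2SLS, Maximum Likelihood and GMM}

Let $m(X_i,\theta)$ be an $l\times1$ moment function, with $\theta\in\R^k$ and $l\geq k$. Write $\widetilde m_g(\theta)$ for its cluster sums and $\overline m_n(\theta)$ for its sample mean. The model is $E\widetilde m_g(\theta_0)=0$ for every $g$. Let $\widehat Q_n(\theta)=\partial\overline m_n(\theta)/\partial\theta'$. We consider an estimator which, with probability approaching one, solves
\begin{equation}\label{foc}
\widehat Q_n(\widehat\theta)'\widehat W_n^{-1}\overline m_n(\widehat\theta)=0,
\end{equation}
where $\widehat W_n$ estimates a nonrandom positive definite matrix $W_n$. In this section define
\begin{align*}
Q_n&=E\widehat Q_n(\theta_0),&\Omega_n&=\frac1n\sum_{g=1}^GE\widetilde m_g(\theta_0)\widetilde m_g(\theta_0)',\\
\Lambda_n&=(Q_n'W_n^{-1}Q_n)^{-1}Q_n'W_n^{-1},&V_n&=\Lambda_n\Omega_n\Lambda_n'.
\end{align*}
Let $\widehat\Lambda_n$ be $\Lambda_n$ evaluated at $\widehat Q_n(\widehat\theta)$ and $\widehat W_n$. The conventional variance estimator and the overidentification statistic are
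\[
\widehat V_n=\frac1n\sum_{g=1}^G\widehat\Lambda_n\widetilde m_g(\widehat\theta)\widetilde m_g(\widehat\theta)'\widehat\Lambda_n',\qquad
J_n=n\,\overline m_n(\widehat\theta)'\widehat W_n^{-1}\overline m_n(\widehat\theta).
\]

\begin{theorem}\label{T:gmm}
Suppose that Assumption \ref{A:dep} holds, $\widehat\theta\xrightarrow{p}\theta_0$, and
\begin{enumerate}
\item for some $2\leq r<\infty$, \eqref{sizes} holds and $\|m(X_i,\theta_0)\|^r$ is uniformly integrable;
\item on a fixed ball around $\theta_0$, $\partial m(x,\theta)/\partial\theta'$ is bounded by $A(x)$ and is Lipschitz in $\theta$ with constant $A(x)$, where $EA(X_i)^2\leq C$;
\item the eigenvalues of $Q_n'Q_n$, $W_n$ and $\Omega_n$ are bounded away from zero, and $\|W_n\|\leq C$;
\item $(n^{-1}\sum_gn_g^2)^{1/2}\|\widehat W_n-W_n\|\xrightarrow{p}0$.
\end{enumerate}
Then $V_n^{-1/2}\sqrt n(\widehat\theta-\theta_0)$ is tight, its limit laws belong to $\cC\big((1-\gamma)I_k,\frac{1+\gamma}{1-\gamma}I_k\big)$, and $V_n^{-1/2}\widehat V_nV_n^{-1/2}\xrightarrow{p}I_k$. For any $k\times q$ matrices $M_n$ of rank $q$ and any $c>0$,
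\[
\limsup_{n\rightarrow\infty}P\Big((1-\gamma)\,n(\widehat\theta-\theta_0)'M_n\big(M_n'\widehat V_nM_n\big)^{-1}M_n'(\widehat\theta-\theta_0)>c\Big)\leq P(\chi_q^2>c).
\]
If in addition $W_n=\Omega_n$ and $l>k$, then $\limsup_nP((1-\gamma)J_n>c)\leq P(\chi_{l-k}^2>c)$.
\end{theorem}

For 2SLS take $m=z_i(y_i-x_i'\theta)$ and $\widehat W_n=n^{-1}\sum_iz_iz_i'$, and for least squares set $z_i=x_i$. Conditions 2 and 4 then follow from \eqref{sizes} and bounded fourth moments of $x_i$ and $z_i$, and consistency follows from Theorem \ref{T:wlln}. For the pseudo-MLE take $m$ to be the score and $\widehat W_n=I_k$. When $r=2$, condition 4 asks only that the weight matrix be consistent. In each case one computes the usual clustered standard errors and divides them by $\sqrt{1-\gamma}$.

\section{Appendix}

Write $E_g=E(\cdot|Z_{-g})$ and $\Delta_g=I-E_g$. These are orthogonal projections on the square-integrable functions of $(Z_1,\ldots,Z_G)$, with inner product $\langle f,k\rangle=E(fk)$. We repeatedly use two facts. Functions of $Z_{-g}$ factor out of $\Delta_g$, and $\|\Delta_gf\|_2\leq\|f-k\|_2$ for every function $k$ of $Z_{-g}$. The first lemma is classical geometry of two subspaces.

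\begin{lemma}\label{L:angle}
Let $g\neq h$, and let all functions be square-integrable.
\begin{enumerate}
\item[(a)] If $a$ is a function of $Z_{-h}$, then $\|\Delta_hE_ga\|_2\leq\rho_{gh}\|\Delta_ga\|_2$.
\item[(b)] If $f$ is the sum of a function of $Z_{-h}$ and a function of $Z_{-g}$, then $|\langle\Delta_gf,\Delta_hf\rangle|\leq\rho_{gh}\|\Delta_gf\|_2\|\Delta_hf\|_2$.
\item[(c)] For every $f$, $\langle\Delta_gf,\Delta_hf\rangle\geq-\rho_{gh}\|\Delta_gf\|_2\|\Delta_hf\|_2$.
\end{enumerate}
\end{lemma}

\pf{Lemma \ref{L:angle}} (a) Subtracting $E(a|Z_{-gh})$ changes neither side, so we may work on the space of functions of $Z_{-h}$ with mean zero given $Z_{-gh}$. On this space $P=E_hE_g$ is self-adjoint, and $0\leq P\leq\rho_{gh}^2I$ by the definition of $\rho_{gh}$. Hence
\[
\|\Delta_hE_ga\|_2^2=\|E_ga\|_2^2-\|Pa\|_2^2=\langle P(I-P)a,a\rangle\leq\rho_{gh}^2\langle(I-P)a,a\rangle=\rho_{gh}^2\|\Delta_ga\|_2^2.
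\]

(b) Write $f=a(Z_{-h})+b(Z_{-g})$. Then $\Delta_gf=\Delta_ga$ and $\Delta_h\Delta_ga=-\Delta_hE_ga$. So $\langle\Delta_gf,\Delta_hf\rangle=-\langle\Delta_hE_ga,\Delta_hf\rangle$, and (a) applies.

(c) By continuity (b) holds on the closure $\mathcal M$ of the sums in (b), a space which $\Delta_g$ and $\Delta_h$ preserve. Write $f=f_1+f_2$ with $f_1\in\mathcal M$ and $f_2\perp\mathcal M$. Then $\Delta_gf_2=\Delta_hf_2=f_2$, so $\langle\Delta_gf,\Delta_hf\rangle=\langle\Delta_gf_1,\Delta_hf_1\rangle+\|f_2\|_2^2$. Also $\|\Delta_gf_1\|_2\leq\|\Delta_gf\|_2$, and likewise for $h$. Now apply (b) to $f_1$.\done

\begin{lemma}\label{L:es}
Under Assumption \ref{A:dep}, every square-integrable $f$ satisfies
\[
\var(f)\leq\frac1{1-\gamma}\sum_g\|\Delta_gf\|_2^2.
\]
In particular $\var(\sum_gf_g(Z_g))\leq(1-\gamma)^{-1}\sum_g\var(f_g)$, and $(1-\gamma)\var(Y_g)\leq D_g\leq\var(Y_g)$.
\end{lemma}

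\pf{Lemma \ref{L:es}} The operator $L=\sum_g\Delta_g$ is bounded, self-adjoint and nonnegative. With $x_g=\|\Delta_gf\|_2$, Lemma \ref{L:angle}(c) gives
\[
\|Lf\|_2^2\geq x'(I-R_n)x\geq(1-\gamma)\langle f,Lf\rangle.
\]
Thus $L$ has no spectrum in $(0,1-\gamma)$. Its kernel consists of the constants by Assumption \ref{A:dep}(b), and the inequality follows. For the last two claims take $f=\sum_gf_g$ and $f=b'Y_g$, and use the fact that $\Delta_g$ is a contraction.\done

We next truncate. Let Assumptions \ref{A:dep} and \ref{A:lind} hold. Choose $\varepsilon=\varepsilon_n\rightarrow0$ so slowly that $\sum_gE\|Y_g\|^21(\|Y_g\|>\varepsilon/2)\rightarrow0$. Let $\xi_g$ be $Y_g1(\|Y_g\|\leq\varepsilon/2)$ minus its mean, and define
\[
\zeta_g=E_g\xi_g,\qquad\eta_g=\xi_g-\zeta_g,\qquad S=\sum_g\xi_g,\qquad\Xi=\sum_g\|\xi_g\|^2.
\]
Then $\|\xi_g\|\leq\varepsilon$, $\|\zeta_g\|\leq\varepsilon$ and $E\Xi\leq p$. By construction and Lemma \ref{L:es},
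\begin{equation}\label{trunc}
\sum_g\|Y_g-\xi_g\|_2^2\rightarrow0,\qquad\|T_n-S\|_2\rightarrow0,\qquad\|S\|_2+\|T_n\|_2\leq C.
\end{equation}

\begin{lemma}\label{L:lln}
For uniformly bounded constants $a_g$, each of
\[
\sum_ga_g(\eta_g\eta_g'-D_g),\qquad\sum_ga_g(\xi_g\eta_g'-D_g),\qquad\sum_ga_g(\xi_g\xi_g'-EY_gY_g')
\]
converges to zero in mean square.
\end{lemma}

\pf{Lemma \ref{L:lln}} We have $E\xi_g\eta_g'=E\eta_g\eta_g'$ and $D_g=E(\Delta_gY_g)(\Delta_gY_g)'$. The three expectations therefore tend to zero by \eqref{trunc} and the Cauchy--Schwarz inequality.

For the variances, set $\omega_g=\|\xi_g\|_2$ and let $f_g$ be a fixed entry of $\eta_g\eta_g'$, $\xi_g\eta_g'$ or $\xi_g\xi_g'$. It is a function of $(\xi_g,\zeta_g)$ which is $C\varepsilon$-Lipschitz in $\zeta_g$ on the ball of radius $\varepsilon$. For $h\neq g$, replacing $\zeta_g$ by $E_h\zeta_g$ turns $f_g$ into a function of $Z_{-h}$. By Lemma \ref{L:angle}(a),
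\[
\|\Delta_hf_g\|_2\leq C\varepsilon\|\Delta_hE_g\xi_g\|_2\leq C\varepsilon\rho_{gh}\omega_g.
\]
Also $\|\Delta_gf_g\|_2\leq\|f_g\|_2\leq C\varepsilon\omega_g$. Lemma \ref{L:es} now gives $\var(\sum_ga_gf_g)\leq C\varepsilon^2\|(I+R_n)\omega\|^2\leq C\varepsilon^2$.\done

The next lemma is the central step. Fix an envelope and a concave function $\psi:\R^p\rightarrow(-\infty,0]$ with bounded continuous derivatives of orders one, two and three. Set $B(t)=-\nabla^2\psi(t)\geq0$. With $c_n=Ee^{\psi(S)}$, define the weights
\[
w=e^{\psi(S)}/c_n,\qquad w_g=e^{\psi(S-\xi_g)}/c_n,\qquad w_{gh}=e^{\psi(S-\xi_g-\xi_h)}/c_n,
\]
and write $E_wf=E(wf)$. The weight $w_g$ is a function of $Z_{-g}$, and $w_{gh}$ is a function of $Z_{-gh}$. Tightness of $S$ keeps $c_n$ away from zero, and $\psi$ is Lipschitz, so
\begin{equation}\label{ratio}
w\leq C,\qquad w_g=w(1+O(\|\xi_g\|)),\qquad w_{gh}=w(1+O(\varepsilon)).
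\end{equation}
Here and below, the constants in $O(\cdot)$ are nonrandom and uniform in $g$, $h$ and $n$.

For a bounded scalar function $f$ of the clusters define
\[
q_g=\Delta_gf,\qquad\Gamma=\sum_gq_g^2,\qquad A=\sum_g\xi_gq_g,\qquad\cL f=\frac1w\sum_gw_gq_g.
\]
Because $E_g(w_gq_g)=0$, every bounded $k$ satisfies
\begin{equation}\label{parts}
E_w(k\,\cL f)=\sum_gE(w_gq_gk)=\sum_gE(w_gq_g\Delta_gk).
\end{equation}
In the $g$th term we may subtract from $k$ any function of $Z_{-g}$.

\begin{lemma}\label{L:key}
Let $f=f_n$ be bounded for each $n$, with
\begin{equation}\label{energy}
E_w\big((1+\Xi)\Gamma\big)=O(1).
\end{equation}
Let $F:\R^p\rightarrow\R$ have bounded first and second derivatives, and let $\phi:\R^p\rightarrow\R^p$ be bounded and Lipschitz. Then
\begin{align}
E_w\big(F(S)\cL f\big)&=E_w\big(\nabla F(S)'A\big)+o(1),\label{k1}\\
2E_w\big(\phi(S)'A\big)&\leq\sum_g(1-\gamma_g)E_wq_g^2+E_w\big(\phi(S)'\Sigma_n^+\phi(S)\big)+o(1),\label{k2}\\
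E_w(\cL f)^2&\geq\sum_g(1-\gamma_g)E_wq_g^2+E_w\big(A'B(S)A\big)+o(1).\label{k3}
\end{align}
If $f$ has the additive form $\sum_gf_g(Z_g)$, then also
\begin{equation}\label{k4}
E_w(\cL f)^2\leq\sum_g(1+\gamma_g)E_wq_g^2+E_w\big(A'B(S)A\big)+o(1).
\end{equation}
\end{lemma}

\pf{Lemma \ref{L:key}} By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\varepsilon E_w\sum_g\|\xi_g\||q_g|\leq\varepsilon(E_w\Xi)^{1/2}(E_w\Gamma)^{1/2}\rightarrow0.
\end{equation}
Take $k=F(S)$ in \eqref{parts} and subtract $F(S-\xi_g)$ in the $g$th term. By \eqref{ratio},
\[
w_g\big(F(S)-F(S-\xi_g)\big)=w\nabla F(S)'\xi_g+O(w\|\xi_g\|^2).
\]
With \eqref{small} this gives \eqref{k1}.

For \eqref{k2} write $A=\sum_g\eta_gq_g+\sum_g\zeta_gq_g$. Since $w_g\phi(S-\xi_g)'\zeta_g$ is a function of $Z_{-g}$,
\[
\big|E\big(w\phi(S)'\zeta_gq_g\big)\big|=\big|E\big((w\phi(S)-w_g\phi(S-\xi_g))'\zeta_gq_g\big)\big|\leq C\varepsilon E_w(\|\xi_g\||q_g|).
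\]
These terms sum to $o(1)$ by \eqref{small}. For the remaining part of $A$,
\[
2\sum_g\phi(S)'\eta_gq_g\leq\sum_g(1-\gamma_g)q_g^2+\phi(S)'\Big(\sum_g\frac{\eta_g\eta_g'}{1-\gamma_g}\Big)\phi(S).
\]
As $w$ and $\phi$ are bounded, Lemma \ref{L:lln} gives \eqref{k2}.

For the last two inequalities, start from $E_w(\cL f)^2=\sum_{g,h}E(w^{-1}w_gw_hq_gq_h)$. For $g\neq h$,
\[
\log\frac{w_gw_h}{w\,w_{gh}}=\int_0^1\!\!\int_0^1\xi_g'B(S-u\xi_g-v\xi_h)\xi_h\,du\,dv=\xi_g'B(S)\xi_h+O(\varepsilon\|\xi_g\|\|\xi_h\|).
\]
Exponentiating and using \eqref{ratio},
\[
\frac{w_gw_h}{w}=w_{gh}+w\,\xi_g'B(S)\xi_h+O(\varepsilon w\|\xi_g\|\|\xi_h\|).
\]
On the diagonal, $w_g^2/w=w+w\,\xi_g'B(S)\xi_g+O(\varepsilon w)$. Multiply by $q_gq_h$, sum, and use $(\sum_g\|\xi_g\||q_g|)^2\leq\Xi\Gamma$. This yields
\begin{equation}\label{bochner}
E_w(\cL f)^2=E_w\Gamma+\sum_{g\neq h}E(w_{gh}q_gq_h)+E_w\big(A'B(S)A\big)+O(\varepsilon)E_w\big((1+\Xi)\Gamma\big).
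\end{equation}
The last term is $o(1)$ by \eqref{energy}.

Since $w_{gh}$ depends on neither $Z_g$ nor $Z_h$,
\[
E(w_{gh}q_gq_h)=\big\langle\Delta_g(w_{gh}^{1/2}f),\,\Delta_h(w_{gh}^{1/2}f)\big\rangle.
\]
Set $x_g=(E_wq_g^2)^{1/2}$. By Lemma \ref{L:angle}(c) and \eqref{ratio}, this inner product is at least $-(1+C\varepsilon)\rho_{gh}x_gx_h$. Since $x'R_nx\leq\sum_g\gamma_gx_g^2$ and $\|x\|^2=E_w\Gamma=O(1)$, we obtain \eqref{k3}. If $f$ is additive, then $w_{gh}^{1/2}f$ has the form required in Lemma \ref{L:angle}(b). The inner product is then at most $(1+C\varepsilon)\rho_{gh}x_gx_h$, which gives \eqref{k4}.\done

The final lemma is due in substance to Nakamura and Tsuji (2025). We derive the form we need by a doubling argument of the kind used there and in Milman (2025). We use Royen's (2014) theorem that $P(N\in K_1\cap K_2)\geq P(N\in K_1)P(N\in K_2)$ for symmetric convex sets. Integrating over level sets, it gives $Ef(N)k(N)\geq Ef(N)\,Ek(N)$ for even log-concave $f$ and $k$.

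\begin{lemma}\label{L:gci}
If $\pi\in\cC(\Sigma^{-1},B)$ for some $B$, then $\pi(K)\geq P(\Sigma^{1/2}N\in K)$ for all $K\in\mathcal K$.
\end{lemma}

\pf{Lemma \ref{L:gci}} We may take $\Sigma=I_p$ and $P(N\in K)>0$. Let $\varphi$ be the standard normal density. Write the density of $\pi$ as $f_0\varphi$ and set $k_0=1_K/P(N\in K)$. Both $f_0$ and $k_0$ are log-concave, and $f_0\varphi$ and $k_0\varphi$ are bounded densities with mean zero and finite variance. Define
\[
f_{j+1}(y)=\int f_j\Big(\frac{y+x}{\sqrt2}\Big)f_j\Big(\frac{y-x}{\sqrt2}\Big)\varphi(x)\,dx,
\]
define $k_{j+1}$ in the same way, and let $\mathcal I_j=\int f_jk_j\varphi$. These functions are log-concave, since integrating out a variable preserves log-concavity (Prékopa, 1973).

Write $\mathcal I_j^2$ as a double integral and rotate the two variables to $(y\pm x)/\sqrt2$. For fixed $y$, the product of the two $f_j$ factors is even and log-concave in $x$, and so is the product of the two $k_j$ factors. Royen's inequality in $x$ gives $\mathcal I_j^2\geq\mathcal I_{j+1}$. Since $\varphi\leq1$,
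\[
\mathcal I_0^{2^j}\geq\mathcal I_j\geq\int(f_j\varphi)(k_j\varphi).
\]
Now $f_j\varphi$ is the density of the normalized sum of $2^j$ independent draws from $f_0\varphi$, and similarly for $k_j\varphi$. The last integral is therefore the density at zero of a normalized sum of $2^j$ i.i.d.\ differences, which have mean zero, finite variance and a bounded density. Such densities converge uniformly to a normal density (Bhattacharya and Ranga Rao, 1976, Theorem 19.1). So the integral has a positive limit, which forces $\mathcal I_0\geq1$. This is the claim.\done

\pf{Proposition \ref{P:check}} Fix $Z_{-gh}$. Let $P$ map a function $f(z_g)$ to $E(f(Z_g)|z_h)$, and let $P^*$ be its adjoint, which conditions in the other direction.

In case (b), $P$ multiplies the oscillation $\sup f-\inf f$ by at most $c_{gh}$. In case (a) it multiplies the Lipschitz constant by at most $c_{gh}$. To see this, let $H_0$ and $H_1$ be the functions of $z_g$ obtained from $H$ at two values $z_h$ and $z_h^*$. Let $E_t$ denote expectation under the density proportional to $e^{-(1-t)H_0-tH_1}$. This density is $a_g$-strongly log-concave, so $\var_t(f)\leq\operatorname{Lip}(f)^2/a_g$ (Brascamp and Lieb, 1976). Therefore
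\[
\Big|\frac d{dt}E_tf\Big|=|\cov_t(f,H_1-H_0)|\leq\operatorname{Lip}(f)\,c_{gh}\|z_h-z_h^*\|.
\]

Let $f$ have mean zero and be bounded in case (b), or Lipschitz with compact support in case (a). The contraction bounds give $\langle f,(P^*P)^jf\rangle\leq C_f(c_{gh}c_{hg})^j$ for all $j$. The spectral measure of $P^*P$ associated with $f$ is thus supported in $[0,c_{gh}c_{hg}]$, so $\|Pf\|_2^2\leq c_{gh}c_{hg}\|f\|_2^2$. Such $f$ are dense among mean-zero functions. Averaging over $Z_{-gh}$ gives $\rho_{gh}^2\leq c_{gh}c_{hg}$.

Finally, if $s$ exceeds the spectral radius of $(c_{gh})$, there is a positive vector $u$ with $\sum_hc_{gh}u_h\leq su_g$ for all $g$. Summing
\begin{equation}\label{schur}
2\rho_{gh}x_gx_h\leq c_{gh}\frac{u_h}{u_g}x_g^2+c_{hg}\frac{u_g}{u_h}x_h^2
\end{equation}
over $g$ and $h$ gives $x'R_nx\leq s\|x\|^2$.\done

\pf{Theorem \ref{T:wlln}} Split each $X_i$ according to whether $\|X_i\|\leq b$. Lemma \ref{L:es}, applied to the bounded part, gives
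\[
E\|\oX-E\oX\|\leq b\Big(\frac{\max_gn_g}{(1-\gamma)n}\Big)^{1/2}+2\sup_iE\|X_i\|1(\|X_i\|>b).
\]
Let $n\rightarrow\infty$ and then $b\rightarrow\infty$.\done

\pf{Theorem \ref{T:main}} Tightness follows from \eqref{trunc} and the bounds on $\overline D_n$. Any subsequence has a further subsequence along which $T_n\xrightarrow{d}\pi$ and $\overline D_n\rightarrow D$. Theorem \ref{T:env}, proved next, gives $\pi\in\cC((1-\gamma)D^{-1},(1+\gamma)D^{-1})$ when applied with $\gamma_g=\gamma$. Multiplying by $D^{-1/2}$ proves the first claim.

For the converse, take Example 4 with $T$ having a density $e^{-U}$ in the stated class. The function $U_0(t)=U(t)-\|t\|^2/2$ satisfies $-\gamma I_p\leq\nabla^2U_0\leq\gamma I_p$, so it has a $\gamma$-Lipschitz gradient. The average of independent normal vectors is independent of the deviations from it. Hence $(Z_1,\ldots,Z_n)$ has density proportional to
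\[
\exp\Big(-\frac12\sum_g\|z_g\|^2-U_0\Big(n^{-1/2}\sum_gz_g\Big)\Big).
\]
Proposition \ref{P:check}(a) applies with $a_g=1-\gamma/n$ and $c_{gh}=\gamma/(n-\gamma)$. So $\lambda_{\max}(R_n)\leq\gamma(n-1)/(n-\gamma)\leq\gamma$, and Assumption \ref{A:dep} holds.

Also $\Omega_n\rightarrow I_p$ and the $Z_g$ have bounded fourth moments, so Assumption \ref{A:lind} holds. Integration by parts gives $E_gZ_g=-n^{-1/2}E_g\nabla U_0(T)$, whence $\overline D_n\rightarrow I_p$. Since $\sqrt n\,\oX=T$, the limit of $\overline D_n^{-1/2}T_n$ has density $e^{-U}$.\done

\pf{Theorem \ref{T:env}} We work along the subsequence. By \eqref{trunc}, $S\xrightarrow{d}\pi$, and $\pi$ has mean zero and finite variance. Fix $\psi$ as in Lemma \ref{L:key}, and let $\nu$ be the probability distribution proportional to $e^\psi\,d\pi$. Then $E_wh(S)\rightarrow E_\nu h$ for every bounded continuous $h$. Let $F$ be bounded, with bounded continuous first and second derivatives. In Steps 1--4 we show that, for every $b\in\R^p$,
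\begin{align}
\var_\nu(F)&\leq E_\nu\big(\nabla F'(\Sigma_+^{-1}+B)^{-1}\nabla F\big),\label{BL}\\
(E_\nu\nabla F'b)^2&\leq\var_\nu(F)\;b'(\Sigma_-^{-1}+E_\nu B)b.\label{CR}
\end{align}

\emph{Step 1: a test function.} Set $F_0=F(S)-E_wF(S)$ and fix $\lambda\in(0,1)$. The equation
\begin{equation}\label{res}
\lambda f+\cL f=F_0
\end{equation}
says that $f$ is a fixed point of
\[
f\mapsto\frac{F_0+\sum_g(w_g/w)E_gf}{\lambda+\sum_gw_g/w}.
\]
For each $n$ this map is a contraction in the essential supremum norm, and it preserves the ball of radius $\|F_0\|_\infty/\lambda$. So \eqref{res} has a solution with $|\lambda f|\leq C$ and $|\cL f|\leq C$, where $C$ depends on neither $n$ nor $\lambda$. Taking $k=f$ in \eqref{parts},
\begin{equation}\label{dir}
\sum_gE(w_gq_g^2)\leq C/\lambda.
\end{equation}
Next take $k=\Xi f$. Since $\Xi-\|\xi_g\|^2$ is a function of $Z_{-g}$,
\[
E_w(\Xi f\,\cL f)=\sum_gE(w_g\Xi q_g^2)+\sum_gE\big(w_g\|\xi_g\|^2q_g(f-q_g)\big).
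\]
The left side and the last sum are at most $C/\lambda^2$ in absolute value, because $E\Xi\leq p$. Together with \eqref{ratio} and \eqref{dir}, this verifies \eqref{energy} for fixed $\lambda$.

\emph{Step 2: the inequality for fixed $\lambda$.} By \eqref{parts}, $E_w(f\cL f)\geq0$, so \eqref{res} gives $E_w(\cL f)^2\leq E_w(F_0\cL f)$. Also $E_w\cL f=0$. Define the bounded Lipschitz functions
\[
v=(\Sigma_+^{-1}+B)^{-1}\nabla F,\qquad\phi=\Sigma_+^{-1}v,
\]
which satisfy $\nabla F=\phi+Bv$. With all functions evaluated at $S$, \eqref{k1} and \eqref{k3} give
\begin{align*}
E_w(F_0\cL f)&\leq2E_w(F\cL f)-E_w(\cL f)^2\\
&\leq\Big\{2E_w(\phi'A)-\sum_g(1-\gamma_g)E_wq_g^2\Big\}+E_w(2v'BA-A'BA)+o(1)\\
&\leq E_w(\phi'\Sigma_+\phi+v'Bv)+o(1).
\end{align*}
The last line uses \eqref{k2} and $B\geq0$. It converges to the right side of \eqref{BL}.

\emph{Step 3: removing $\lambda$.} Let $k=\lambda f$. Since $E(wF_0)=0$, equation \eqref{res} gives
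\[
E_wF_0^2=E_w(F_0\cL f)+\cov(wF_0,k)\leq E_w(F_0\cL f)+C\var(k)^{1/2}.
\]
We show that $\var(k)\rightarrow0$ as $\lambda\rightarrow0$, uniformly in $n$. Let $\chi:\R^p\rightarrow[0,1]$ be $1/M$-Lipschitz, equal to one for $\|t\|\leq M$ and to zero for $\|t\|\geq2M$. Then $\chi(S-\xi_g)^2\leq C_Mw_g$ for a constant $C_M$ depending on $M$. Since $|k|\leq C$,
\[
\|\Delta_g(\chi(S)k)\|_2\leq\|\chi(S-\xi_g)\Delta_gk\|_2+C\|\xi_g\|_2/M.
\]
By Lemma \ref{L:es} and \eqref{dir}, $\var(\chi(S)k)\leq C(C_M\lambda+M^{-2})$. Also $\|(1-\chi(S))k\|_2^2\leq CP(\|S\|>M)\leq CM^{-2}$. Hence $\var(k)\leq C(C_M\lambda+M^{-2})$. Letting $n\rightarrow\infty$, then $\lambda\rightarrow0$, and then $M\rightarrow\infty$ proves \eqref{BL}.

\emph{Step 4: the reverse inequality.} Now take the additive function $f=\sum_gb'\Sigma_-^{-1}\xi_g/(1+\gamma_g)$, for which $q_g=b'\Sigma_-^{-1}\eta_g/(1+\gamma_g)$. By Lemma \ref{L:lln}, $\Xi$ and $\Gamma$ are bounded in mean square, so \eqref{energy} holds. The same lemma gives
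\[
A\rightarrow b,\qquad\sum_g(1+\gamma_g)q_g^2\rightarrow b'\Sigma_-^{-1}b
\]
in mean square. By \eqref{k1}, $E_w(F_0\cL f)\rightarrow E_\nu\nabla F'b$. By \eqref{k4}, $\limsup E_w(\cL f)^2\leq b'(\Sigma_-^{-1}+E_\nu B)b$. The Cauchy--Schwarz inequality gives \eqref{CR}.

\emph{Step 5: localization.} Fix $y\in\R^p$ and $s>0$, and take
\[
\psi(t)=-sM^2\Big(\sqrt{1+\|t-y\|^2/M^2}-1\Big).
\]
This function is admissible and has $0\leq B\leq sI$. As $M\rightarrow\infty$, $\psi(t)\rightarrow-s\|t-y\|^2/2$ and $B(t)\rightarrow sI$. By dominated convergence, \eqref{BL} and \eqref{CR} hold with $B=sI$ for the distribution $\nu_{s,y}$ proportional to $e^{-s\|t-y\|^2/2}d\pi(t)$. Take $F(t)=j\sin(a't/j)$ and $b=(\Sigma_-^{-1}+sI)^{-1}a$, and let $j\rightarrow\infty$. Since $a$ is arbitrary, the variance matrix of $\nu_{s,y}$ satisfies
\begin{equation}\label{tilt}
(\Sigma_-^{-1}+sI)^{-1}\leq\var(\nu_{s,y})\leq(\Sigma_+^{-1}+sI)^{-1}.
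\end{equation}
Let $e^{-U_s}$ be the density of the convolution of $\pi$ with $N(0,I/s)$. Differentiation gives the familiar identity $\nabla^2U_s(y)=sI-s^2\var(\nu_{s,y})$. Thus \eqref{tilt} becomes
\begin{equation}\label{hess}
(\Sigma_++I/s)^{-1}\leq\nabla^2U_s(y)\leq(\Sigma_-+I/s)^{-1}\qquad\text{for all }y.
\end{equation}

It remains to let $s\rightarrow\infty$. Let $t_s$ minimize $U_s$. For $s\geq1$, \eqref{hess} gives
\[
C^{-1}\|t-t_s\|^2\leq U_s(t)-U_s(t_s)\leq C\|t-t_s\|^2.
\]
Since $e^{-U_s}$ integrates to one, $U_s(t_s)$ is bounded. The unit ball around $t_s$ then has probability bounded away from zero, so $t_s$ is bounded by tightness. The $U_s$ and their gradients are therefore locally bounded, and a subsequence converges locally uniformly to some $U$. By dominated convergence $e^{-U}$ is the density of $\pi$. Convexity is preserved in the limit, so \eqref{hess} gives $\Sigma_+^{-1}\leq\nabla^2U\leq\Sigma_-^{-1}$.\done

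\pf{Theorem \ref{T:clt}} Set $b_{gh}=\|\Delta_hE_gY_g\|_2$ and $\beta_n=\sum_h(\sum_gb_{gh})^2$. We have $b_{gg}=0$, and $b_{gh}\leq\rho_{gh}\|Y_g\|_2$ by Lemma \ref{L:angle}(a). In case (a), $\beta_n\leq p\lambda_{\max}(R_n)^2\rightarrow0$. In case (b), $b_{gh}\leq\|E_gY_g\|_2\,1(\rho_{gh}>0)$, so $\beta_n\leq C\sum_g\|E_gY_g\|_2^2\rightarrow0$.

By Lemma \ref{L:es}, both $\|\sum_gE_gY_g\|_2^2$ and $\sum_g\|E_gY_g\|_2^2$ are at most $\beta_n/(1-\gamma)$. The second bound gives $\overline D_n\rightarrow I_p$. Lemma \ref{L:angle}(b) and \eqref{trunc} give
\[
\Big\|\sum_g\Delta_g(Y_g-\xi_g)\Big\|_2^2\leq(1+\gamma)\sum_g\|Y_g-\xi_g\|_2^2\rightarrow0.
\]
Combined with the first bound, this shows that $\|\sum_g\eta_g-S\|_2\rightarrow0$.

Apply \eqref{k1} with $\psi=0$ and $f=b'S$. Here $\cL f=b'\sum_g\eta_g$, and as in Step 4, \eqref{energy} holds and $A\rightarrow b$. Every limit law $\pi$ therefore satisfies $E_\pi(b't\,F(t))=E_\pi(b'\nabla F(t))$ for $F(t)=\cos(u't)$ and $F(t)=\sin(u't)$. Its characteristic function solves $\nabla\widehat\pi(u)=-u\widehat\pi(u)$, so $\pi=N(0,I_p)$.\done

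\pf{Theorem \ref{T:comp}} It suffices to consider subsequences along which $T_n\xrightarrow{d}\pi$ and $\Sigma_n^\pm\rightarrow\Sigma_\pm$. By Theorem \ref{T:env} and Lemma \ref{L:gci}, $\pi$ has a density and $\pi(K)\geq P(\Sigma_+^{1/2}N\in K)$ for all $K\in\mathcal K$. Weak convergence to a distribution with a density is uniform over convex Borel sets (Ranga Rao, 1962). Apply this to both $T_n$ and $(\Sigma_n^+)^{1/2}N$.\done

\pf{Corollary \ref{C:lf}} Fix $\delta\in(0,1)$. For each $n$ choose $\widetilde\sigma_g>\sigma_g$ with $\widetilde\sigma'(I-R_n)^{-1}\widetilde\sigma\leq(1+\delta)v_n^2$. Let $u=(I-R_n)^{-1}\widetilde\sigma=\sum_{j\geq0}R_n^j\widetilde\sigma$, so that $u_g\geq\widetilde\sigma_g>0$ and $R_nu=u-\widetilde\sigma$. Summing \eqref{schur} with $c_{gh}=\rho_{gh}$ gives $R_n\leq\operatorname{diag}(1-\widetilde\sigma_g/u_g)$. Hence
\[
\gamma_g=(1-\delta)(1-\widetilde\sigma_g/u_g)+\delta\gamma
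\]
is an envelope, with $\overline\gamma=1-\delta(1-\gamma)$. Since $1-\gamma_g\geq(1-\delta)\widetilde\sigma_g/u_g$,
\[
n\Omega_n\Sigma_n^+=\sum_g\frac{\sigma_g^2}{1-\gamma_g}\leq\frac{\widetilde\sigma'u}{1-\delta}\leq\frac{1+\delta}{1-\delta}v_n^2.
\]
Apply Theorem \ref{T:comp} and let $\delta\rightarrow0$.\done

\pf{Theorem \ref{T:wald}} The standardized residual sums are
\[
\widehat Y_g=(n\Omega_n)^{-1/2}(\wX_g-n_g\oX)=Y_g-(n_g/n)T_n.
\]
Thus $\sum_g\|\widehat Y_g-Y_g\|^2\leq\|T_n\|^2\max_gn_g/n\xrightarrow{p}0$. By \eqref{trunc}, Lemma \ref{L:lln} and the Cauchy--Schwarz inequality,
\begin{equation}\label{varcon}
\sum_ga_g\big(\widehat Y_g\widehat Y_g'-EY_gY_g'\big)\xrightarrow{p}0
\end{equation}
for bounded constants $a_g$. The choice $a_g=1$ gives the first claim.

Let $\Omega_n^*=n^{-1}\sum_g\var(\wX_g)/(1-\gamma_g)$, so that $\Omega_n^*\geq\Omega_n$. The choice $a_g=1/(1-\gamma_g)$ shows that $\widehat\Omega_n^*$ lies between $(1-o_p(1))\Omega_n^*$ and $(1+o_p(1))\Omega_n^*$. The statistic in \eqref{wald} is therefore $(1+o_p(1))T_n'P_nT_n$, where
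\[
P_n=\Omega_n^{1/2}M_n(M_n'\Omega_n^*M_n)^{-1}M_n'\Omega_n^{1/2}.
\]
Since $\Omega_n^{1/2}\Sigma_n^+\Omega_n^{1/2}\leq\Omega_n^*$, the matrix $(\Sigma_n^+)^{1/2}P_n(\Sigma_n^+)^{1/2}$ has rank $q$ and eigenvalues at most one. Theorem \ref{T:comp} with $K=\{t:t'P_nt\leq c_1\}$ gives $\liminf P(T_n'P_nT_n\leq c_1)\geq P(\chi_q^2\leq c_1)$. Let $c_1\uparrow c$.\done

\pf{Theorem \ref{T:opt}} Draw $\mu$ from $N(0,a)$ and then the data from $P_{\mu,\tau}$. The posterior of $\mu$ is normal with a nonrandom variance $s_a^2$, and $s_a^2\rightarrow(1+\tau^2)/n=1/(n(1-\gamma))$ as $a\rightarrow\infty$. A set of length $\ell$ has posterior probability at most $P(|N|\leq\ell/(2s_a))$, which is concave in $\ell$. The coverage requirement and Jensen's inequality give $E|\widehat C|\geq2zs_a$ under the marginal distribution of the data. Conditioning on $\mu$ and $F$ shows that this marginal distribution is a mixture of the distributions $P_{\mu',0}$. Hence $\sup_\mu E_{\mu,0}|\widehat C|\geq2zs_a$. Let $a\rightarrow\infty$.\done

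\pf{Theorem \ref{T:gmm}} Let $\delta_n=(\sum_gn_g^2)^{1/2}/n$. Then $\sqrt n\,\delta_n\geq1$, and $\sqrt n\,\delta_n^2\leq\max_gn_g/\sqrt n\rightarrow0$. By Lemma \ref{L:es}, a sample mean of variables with bounded second moments is within $O_p(\delta_n)$ of its expectation. This applies to $\overline m_n(\theta_0)$ and $\widehat Q_n(\theta_0)$.

Let $\overline Q_n=\int_0^1\widehat Q_n(\theta_0+u(\widehat\theta-\theta_0))\,du$. By condition 2, both $\overline Q_n$ and $\widehat Q_n(\widehat\theta)$ are within $O_p(\delta_n+\|\widehat\theta-\theta_0\|)$ of $Q_n$. By \eqref{foc}, with probability approaching one,
\[
\widehat\theta-\theta_0=-\overline\Lambda_n\overline m_n(\theta_0),\qquad
\overline\Lambda_n=\big(\widehat Q_n(\widehat\theta)'\widehat W_n^{-1}\overline Q_n\big)^{-1}\widehat Q_n(\widehat\theta)'\widehat W_n^{-1}.
\]
Consistency gives $\overline\Lambda_n=O_p(1)$, so $\widehat\theta-\theta_0=O_p(\delta_n)$. Conditions 3 and 4 then give
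\[
\sqrt n\,\delta_n\big(\|\overline\Lambda_n-\Lambda_n\|+\|\widehat\Lambda_n-\Lambda_n\|\big)\xrightarrow{p}0,
\]
and hence $\sqrt n(\widehat\theta-\theta_0)=-\sqrt n\Lambda_n\overline m_n(\theta_0)+o_p(1)$.

The matrices $\Lambda_n$ and $Q_n$ are bounded and $\Lambda_nQ_n=I_k$, so $\lambda_{\min}(V_n)$ is bounded away from zero. The variables $-\Lambda_nm(X_i,\theta_0)$ therefore satisfy Assumption \ref{A:lind}, with $V_n$ in the role of $\Omega_n$. Theorem \ref{T:env}, with the constant envelope and $(1-\gamma)I_k\leq\overline D_n\leq I_k$, gives the claim about limit laws.

Both $n^{-1}\sum_g\|\widetilde m_g(\theta_0)\|^2$ and $n^{-1}\sum_g(\sum_jA(X_{gj}))^2$ are $O_p(n\delta_n^2)$. Consequently
\[
\frac1n\sum_g\big\|\widehat\Lambda_n\widetilde m_g(\widehat\theta)-\Lambda_n\widetilde m_g(\theta_0)\big\|^2
=O_p(n\delta_n^2)\big(\|\widehat\Lambda_n-\Lambda_n\|^2+\|\widehat\theta-\theta_0\|^2\big)\xrightarrow{p}0.
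\]
So \eqref{varcon} holds with $\widehat Y_g=-(nV_n)^{-1/2}\widehat\Lambda_n\widetilde m_g(\widehat\theta)$. The claims for $\widehat V_n$ and the Wald statistic follow as in the proof of Theorem \ref{T:wald}.

Finally let $W_n=\Omega_n$. Then $\Omega_n$ is bounded and $\sqrt n\,\overline m_n(\theta_0)=O_p(1)$. From $\overline m_n(\widehat\theta)=(I_l-\overline Q_n\overline\Lambda_n)\overline m_n(\theta_0)$ we obtain
\[
J_n=\big\|\big(I_l-\Omega_n^{-1/2}Q_n\Lambda_n\Omega_n^{1/2}\big)\Omega_n^{-1/2}\sqrt n\,\overline m_n(\theta_0)\big\|^2+o_p(1).
\]
The matrix in parentheses is an orthogonal projection of rank $l-k$. Apply Theorem \ref{T:comp} to $m(X_i,\theta_0)$, using $\Sigma_n^+\leq I_l/(1-\gamma)$.\done

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Andrews, D. W. K. (1992). Generic uniform convergence. \emph{Econometric Theory} 8.

Arellano, M. (1987). Computing robust standard errors for within-groups estimators. \emph{Oxford Bulletin of Economics and Statistics} 49.

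Bakry, D. and M. \'Emery (1985). Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es} XIX.

Bester, C. A., T. G. Conley and C. B. Hansen (2011). Inference with dependent data using cluster covariance estimators. \emph{Journal of Econometrics} 165.

Bhattacharya, R. N. and R. Ranga Rao (1976). \emph{Normal Approximation and Asymptotic Expansions}. Wiley.

Boudou, A.-S., P. Caputo, P. Dai Pra and G. Posta (2006). Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{Journal of Functional Analysis} 232.

Brascamp, H. J. and E. H. Lieb (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{Journal of Functional Analysis} 22.

Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Communications in Mathematical Physics} 214.

Comets, F. and M. Jan\v zura (1998). A central limit theorem for conditionally centred random fields with an application to Markov fields. \emph{Journal of Applied Probability} 35.

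Conley, T. G. (1999). GMM estimation with cross sectional dependence. \emph{Journal of Econometrics} 92.

Ding, P., L. Lei, Z. Zhang and W. Zhou (2026). Two routes to validity: Nonstandard standard errors are more robust than we think. arXiv:2612.17969.

Djogbenou, A. A., J. G. MacKinnon and M. \O. Nielsen (2019). Asymptotic theory and wild bootstrap inference with clustered errors. \emph{Journal of Econometrics} 212.

Dobrushin, R. L. (1970). Prescribing a system of random variables by conditional distributions. \emph{Theory of Probability and Its Applications} 15.

Ellis, R. S. and C. M. Newman (1978). Limit theorems for sums of dependent random variables occurring in statistical mechanics. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 44.

Fang, X., Y. Xie and Y.-K. Zhao (2025). Central limit theorem for high temperature spin models via martingale embedding. arXiv:2511.06196.

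Hansen, B. E. and S. Lee (2019). Asymptotic theory for clustered samples. \emph{Journal of Econometrics} 210.

Hansen, C. B. (2007). Asymptotic properties of a robust variance matrix estimator for panel data when $T$ is large. \emph{Journal of Econometrics} 141.

Kassabov, M. (2011). Subspace arrangements and property T. \emph{Groups, Geometry, and Dynamics} 5.

Kojevnikov, D., V. Marmer and K. Song (2021). Limit theorems for network dependent random variables. \emph{Journal of Econometrics} 222.

K\"unsch, H. (1982). Decay of correlations under Dobrushin's uniqueness condition and its applications. \emph{Communications in Mathematical Physics} 84.

Leake, J. and A. Li (2026). Beyond the Bochner method: Optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228.

Leake, J. and S. Oveis Gharan (2025). Trickle-down theorems via C-Lorentzian polynomials II: Pairwise spectral influence and improved Dobrushin's condition. arXiv:2510.06549.

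Leung, M. P. (2022). Dependence-robust inference using resampled statistics. \emph{Journal of Applied Econometrics} 37.

Leung, M. P. (2023). Network cluster-robust inference. \emph{Econometrica} 91.

Liang, K.-Y. and S. L. Zeger (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} 73.

Milman, E. (2025). Gaussian correlation via inverse Brascamp--Lieb. Preprint.

M\"uller, U. K. and M. W. Watson (2022). Spatial correlation robust inference. \emph{Econometrica} 90.

Nakamura, S. and H. Tsuji (2025). The Gaussian correlation inequality for centered convex sets and the case of equality. arXiv:2504.04337.

Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34.

Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Annals of Mathematical Statistics} 33.

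Royen, T. (2014). A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions. \emph{Far East Journal of Theoretical Statistics} 48.

S\"avje, F., P. M. Aronow and M. G. Hudgens (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics} 49.

Song, K. (2016). Ordering-free inference from locally dependent data. Preprint.

Szarek, S. J. and E. Werner (1999). A nonsymmetric correlation inequality for Gaussian measure. \emph{Journal of Multivariate Analysis} 68.
\endgroup

\end{document}
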